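# Stationary kernels, permanental processes and half-integer shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sum of squares of independent copies of a Gaussian process has gamma marginals of half-integer shape. This paper asks when the shape can be replaced by another positive number, for stationary covariances on the line. We show that it never can when the covariance decays faster than exponentially, in a regular manner. This includes the squared exponential kernel. For covariances with a power tail we prove a dichotomy: either every shape is possible, or only the half-integers are. An exponential change of measure carries the negative conclusion over to spectral densities that decay like a power greater than two and not even. These results determine the possible shapes for all powered exponential and generalized Cauchy kernels, and for all Matérn kernels other than those of smoothness 3/2, 5/2, ….

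*Keywords and phrases.* Gindikin set, multivariate gamma distribution, permanental process, squared Gaussian process.

## 1. Introduction

Let $G$ denote a centered stationary Gaussian process on $\mathbb R$ with continuous covariance $r$. We assume throughout that $r(0)=1$ and that $r(t)\to0$ as $t\to\infty$. The spectral measure then has no atoms, so $\Sigma=(r(t_i-t_j))$ is nonsingular for distinct $t_1,\dots,t_n$. Write $[x]$ for the diagonal matrix with diagonal $x\in\mathbb R^n$. A nonnegative process $Y$ is a *permanental process* with kernel $r$ and shape $\alpha>0$ if, for all such points,

$$
E\,e^{-\sum_i x_iY(t_i)}=\det(I+\Sigma[x])^{-\alpha},\qquad x\in[0,\infty)^n. \tag{1}
$$

Its finite-dimensional laws are the multivariate gamma distributions of Krishnamoorthy and Parthasarathy (1951). Such processes serve as intensities of Cox processes [Shirai and Takahashi (2003), McCullagh and Møller (2006)] and arise in the study of Markov local times [Eisenbaum and Kaspi (2009)].

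The right side of (1) need not be a Laplace transform. Let $\Lambda(r)$ be the set of shapes for which $Y$ exists. Taking half the sum of the squares of $2\alpha$ independent copies of $G$ shows that

$$
\mathbb H:=\{\tfrac12,1,\tfrac32,\dots\}\subset\Lambda(r).
$$

The problem of finding the possible shapes for a given kernel was studied by Vere-Jones (1997), whose criterion consists of infinitely many inequalities for $\alpha$-permanents. Griffiths (1984) and Bapat (1989) characterized the matrices for which every shape is possible. Eisenbaum and Kaspi (2006) showed that the corresponding kernels are, up to scaling, Green functions of Markov processes. When these criteria fail, they show only that some small shapes are missing. In the other direction, Royen (2016) proved that (1) is a Laplace transform for $2\alpha>\lfloor (n-1)/2\rfloor$. That bound grows with $n$, and so gives nothing for a process.

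Shirai and Takahashi (2003) conjectured, in the language of $\alpha$-determinants, that every $\alpha\ge\frac12$ is always possible. Brändén (2012) disproved this by using work of Scott and Sokal (2014): each $\alpha\notin\mathbb H$ fails for some covariance matrix. His matrices are constructed for the purpose, and his theorem does not decide the matter for a prescribed kernel. Thus one may ask whether there is a permanental process with kernel $e^{-t^2}$ and shape $3/4$, or shape $100.3$. We know of no earlier answer. Recent sufficient conditions for related positivity problems are in Salazar (2026) and Wei (2026).

### 1.1 Preliminaries and outline

In this paper we prove that $\Lambda(r)=\mathbb H$ whenever $t^2(\log r)''(t)\to-\infty$. When $r''$ decays like a power, we prove that $\Lambda(r)$ is either $(0,\infty)$ or $\mathbb H$. For such kernels, existence for one shape outside $\mathbb H$, however large, forces infinite divisibility. A third theorem treats spectral densities with a power tail.

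We use two classical results. A *frustrated cycle* of a symmetric matrix $P$ is a sequence of $k\ge3$ distinct indices with $(-1)^kP_{i_1i_2}P_{i_2i_3}\cdots P_{i_ki_1}<0$.

**Theorem A** [Griffiths (1984), Bapat (1989)]. *For positive definite $\Sigma$, the right side of (1) is a Laplace transform for all $\alpha>0$ if and only if $\Sigma^{-1}$ has no frustrated cycle.*

**Theorem B** [Gindikin (1975); see also Peddada and Richards (1991)]. *Suppose a random positive semidefinite real $M\times M$ matrix $W$ satisfies $E\,e^{-\operatorname{tr}ZW}=\det(I+Z)^{-\alpha}$ for symmetric $Z$ near $0$. Then $2\alpha$ is an integer or $2\alpha>M-1$.*

Reduction to Theorem B is also the route of Brändén and of Scott and Sokal. The difficulty here is that the kernel is fixed. An exponential change of measure alters only the diagonal of $\Sigma^{-1}$, and with that freedom alone we must produce semidefinite matrices of arbitrarily large nullity. We add one null vector at a time. Each is carried by a distant group of points whose weights are arranged to have no effect on the points already chosen.

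Two other ideas are borrowed. The persistence of a multiple eigenvalue under a transversality condition is due to Arnold and to Colin de Verdière (1988). The use of a loop around which a real eigenvector changes sign goes back to Longuet-Higgins (1975).

Section 2 collects facts about multivariate gamma laws. Section 3 constructs the matrices of large nullity. The three theorems are proved in Section 4 and applied to the standard covariance models in Section 5.

## 2. Some results for multivariate gamma laws

Fix $\alpha>0$. Call a real symmetric $n\times n$ matrix $A$ *admissible* if there is a positive measure $\mu$ on $[0,\infty)^n$ such that

$$
\det(A+[x])^{-\alpha}=\int e^{-\langle x,y\rangle}\mu(dy) \tag{2}
$$

whenever all the $x_i$ are sufficiently large.

**Proposition 2.1.**

(i) *If $A$ is admissible, then (2) holds whenever $A+[x]$ is positive definite. Hence the right side of (1) is the Laplace transform of a probability measure if and only if $\Sigma^{-1}$ is admissible.*

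(ii) *Admissibility is preserved by changing the diagonal, by the maps $A\mapsto[d]A[d]$ with $d\in\mathbb R^n$, by limits, and by passing to principal submatrices.*

**Proof.** (i) Let $A+[x]$ have eigenvalues $\tau_j>0$. The function $u\mapsto\int e^{-\langle x+u\mathbf 1,y\rangle}\mu(dy)$ is the Laplace transform of a positive measure on $[0,\infty)$. It equals $\prod_j(\tau_j+u)^{-\alpha}$ for large $u$. By Landau's theorem [Widder (1941), Chapter II, Theorem 5b], its abscissa of convergence is a singular point. The abscissa is therefore negative, and we may take $u=0$.

(ii) Adding $[d]$ to $A$ multiplies $\mu$ by $e^{-\langle d,y\rangle}$. If no $d_i$ vanishes, passing to $[d]A[d]$ rescales $\mu$ and its coordinates. If $A_k\to A$, add a multiple of $I$ to make all these matrices positive definite, and apply the continuity theorem to $\{\det A_k/\det(A_k+[x])\}^\alpha$. Taking limits allows some $d_i$ to vanish. In particular $A'\oplus0$ is admissible for every principal submatrix $A'$, and fixing the remaining variables shows that $A'$ is admissible. ∎

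We shall use the following Schur complement several times. Let $A$ be positive semidefinite with nullity $M$. Let the columns of $\Phi$ and $N$ be orthonormal bases of its kernel and its range. For small symmetric $B$, the matrix $N^T(A+B)N$ is positive definite. Then $A+B$ is congruent, by a matrix of determinant $\pm1$, to the direct sum of $N^T(A+B)N$ and

$$
\begin{aligned}
\Theta(B)&=\Phi^TB\Phi-\Phi^TBN\{N^T(A+B)N\}^{-1}N^TB\Phi\\
&=\Phi^TB\Phi+O(\|B\Phi\|^2).
\end{aligned}\tag{3}
$$

Say that $A$ is *full of order $M$* if, in addition, $x\mapsto\Phi^T[x]\Phi$ maps onto the symmetric $M\times M$ matrices. Equivalently, for some basis $\psi_1,\dots,\psi_M$ of the kernel, and hence for every basis, the coordinatewise products $\psi_a\psi_b$ with $a\le b$ are linearly independent.

**Proposition 2.2.** *If an admissible matrix is full of order $M$, then $2\alpha$ is an integer or $2\alpha>M-1$.*

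**Proof.** Choose a linear map $Z\mapsto x(Z)$ with $\Phi^T[x(Z)]\Phi=Z$. Define the symmetric matrix $W(y)$ by $\langle x(Z),y\rangle=\operatorname{tr}ZW(y)$. By (3), for small $\varepsilon>0$ the matrix $A+\varepsilon[x(I+Z)]$ is positive definite for all $\|Z\|\le\frac12$.

Let $Y_\varepsilon$ have law proportional to $e^{-\varepsilon\langle x(I),y\rangle}\mu(dy)$. For $\|Z\|\le\frac12$, Proposition 2.1(i) and (3) give

$$
E\,e^{-\varepsilon\operatorname{tr}ZW(Y_\varepsilon)}
=\left\{\frac{\det(A+\varepsilon[x(I)])}{\det(A+\varepsilon[x(I+Z)])}\right\}^{\alpha}
\longrightarrow\det(I+Z)^{-\alpha}
$$

as $\varepsilon\to0$. By the continuity theorem for moment generating functions, the limit is the transform of a random symmetric matrix $W$. For each $v\ne0$, the variable $v^TWv$ has a gamma law. So $W$ is almost surely positive semidefinite, and Theorem B applies. ∎

## 3. Properties of ground states

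Let $J$ be an even real function on the nonzero integers. A *$J$-matrix* on a finite set $S\subset\mathbb Z$ is a symmetric matrix with off-diagonal entries $J(i-j)$ and arbitrary diagonal.

If $\phi\in\mathbb R^S$ has no zero coordinate, exactly one $J$-matrix $A_\phi$ satisfies $A_\phi\phi=0$. It depends continuously on $\phi$ and is unchanged when $\phi$ is rescaled. Call $\phi$ a *ground state* if $A_\phi$ is positive semidefinite with nullity one. Since $A_\phi$ is always singular, this just says that it has $|S|-1$ positive eigenvalues. The ground states therefore form an open set.

We consider two kinds of $J$, each accompanied by functions $e_1,\dots,e_q$ on $\mathbb Z$.

**(P)** $J(n)=|n|^{-\gamma}$ with $\gamma>0$. Here $q$ is arbitrary and $e_a(i)=i^{a-1}$.

**(E)** $J(n)=\sum_{a=1}^qc_az_a^{-n}+o(z_q^{-n})$ as $n\to\infty$, where $1<z_1<\dots<z_q$, no $c_a$ vanishes, and

$$
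c_1+\dots+c_l>0,\qquad l=1,\dots,q. \tag{4}
$$

Here $e_a(i)=z_a^{\,i}$.

In both cases $e_1,\dots,e_w$ are linearly independent on any $w$ integers, and $e_a(n)/e_{a+1}(n)\to0$ as $n\to\infty$.

**Proposition 3.1.** *Assume* (P) *or* (E). *For each $0\le w\le q$ there is a ground state on a set of $w+1$ integers that is orthogonal to $e_1,\dots,e_w$.*

**Proof.** For $w=0$, take a single point. Now let $\phi$ be a ground state on a set $S$ of $w$ integers, orthogonal to $e_1,\dots,e_{w-1}$. For large $n$, define $\ell_n\in\mathbb R^S$ by

$$
\sum_{i\in S}\ell_n(i)e_a(i)=e_a(n),\qquad a=1,\dots,w.
$$

Then $\ell_n/e_w(n)$ converges to a nonzero multiple of $\phi$. The vector $\psi=(-\ell_n,1)$ on $S\cup\{n\}$ has no zero coordinate and is orthogonal to $e_1,\dots,e_w$. We show that it is a ground state.

The block of $A_\psi$ on $S$ is $A_{\ell_n}$ plus the diagonal matrix with entries $J(n-i)/\ell_n(i)$. It therefore tends to $A_\phi$. The last diagonal entry of $A_\psi$ is

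$$
d_n=\sum_{i\in S}J(n-i)\ell_n(i).
$$

Under (P) we have $\|\ell_n\|=O(n^{w-1})$ and

$$
n^\gamma J(n-i)=\sum_{k<w}\binom{\gamma+k-1}{k}(i/n)^k+O(n^{-w}).
$$

Hence $n^\gamma d_n\to\sum_{k<w}\binom{\gamma+k-1}{k}>0$.

Under (E) we have $\|\ell_n\|=O(z_w^n)$ and

$$
J(n-i)=\sum_{a\le w}c_az_a^{-n}e_a(i)+o(z_w^{-n}). \tag{5}
$$

Hence $d_n\to c_1+\dots+c_w>0$.

In both cases $d_n>0$ for large $n$, and $J(n-i)^2/d_n\to0$. After its last row and column are divided by $\sqrt{d_n}$, the matrix $A_\psi$ tends to $A_\phi\oplus1$. So $A_\psi$ has $w$ positive eigenvalues for large $n$. ∎

A small adjustment of this ground state cancels its effect on any $w$ distant points.

**Proposition 3.2.** *Let $1\le w\le q$, and let $\phi$ be the ground state on $S$ given by Proposition 3.1. For a set $\Gamma$ of $w$ integers, put*

$$
C_n=\big(J(n+g-i)\big)_{i\in S,\;g\in\Gamma}.
$$

*For large $n$, the matrix $C_n$ has rank $w$, and there are ground states $\phi_n\to\phi$ with $C_n^T\phi_n=0$.*

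**Proof.** It suffices to find, for each $a\le w$, vectors in the column space of $C_n$ that converge to $e_a|_S$. The orthogonal complement of the column space is then a line converging to $\mathbb R\phi$, and ground states form an open set.

Under (E), use (5) with $n+g$ in place of $n$. The matrix $(z_a^{-g})_{a\le w,\,g\in\Gamma}$ is invertible. So a fixed combination of the columns equals $c_az_a^{-n}e_a+o(z_w^{-n})$. Divide it by $c_az_a^{-n}$.

Under (P), let $0\le j<w$. For real $u$, let $v_j(u)$ be the divided difference of $g\mapsto(n+g-u)^{-\gamma}$ at the first $j+1$ points of $\Gamma$. Then $v_j|_S$ lies in the column space. Write $(\gamma)_k=\gamma(\gamma+1)\cdots(\gamma+k-1)$. The mean value theorem for divided differences gives

$$
v_j^{(k)}(u)\sim\frac{(-1)^j}{j!}(\gamma)_{j+k}\,n^{-\gamma-j-k},
$$

uniformly for bounded $u$. Taylor's formula at $u=0$ now yields

$$
(-1)^jj!\,n^{\gamma+j}v_j(i)=\sum_{k<w}h_{jk}(n)\frac{(i/n)^k}{k!}+O(n^{-w}),\qquad h_{jk}(n)\to(\gamma)_{j+k}.
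$$

The limiting matrix is the moment matrix of a gamma law, so it is invertible. The column space therefore contains vectors $(i/n)^k+O(n^{-w})$ for each $k<w$. Multiply them by $n^k$. ∎

**Proposition 3.3.** *Assume* (P) *or* (E), *with $q\ge2^{M-1}-1$. Then some $J$-matrix on $2^M-1$ integers is full of order $M$.*

**Proof.** For $M=1$, take the $1\times1$ zero matrix. Let $A$ be a $J$-matrix on $\Gamma$ that is full of order $M$, where $|\Gamma|=w=2^M-1\le q$. Take $S$, $C_n$ and $\phi_n$ from Proposition 3.2. Let $R_n$ be the Moore–Penrose inverse of $A_{\phi_n}$. Since $C_n^T\phi_n=0$, we have $A_{\phi_n}R_nC_n=C_n$. The matrices $R_n$ are bounded and $C_n\to0$, so $E_n=C_n^TR_nC_n\to0$.

Form $\Theta$ from $A$ as in (3). The smooth map $(x,E)\mapsto\Theta([x]-E)$ vanishes at the origin, and its derivative in $x$ there is onto because $A$ is full. By the implicit function theorem, there are $x_n\to0$ with $\Theta([x_n]-E_n)=0$. Thus

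$$
H_n=A+[x_n]-E_n
$$

is positive semidefinite with nullity $M$. Its kernel converges to that of $A$, so $H_n$ is full for large $n$. Fix such an $n$ and a basis $\psi_1,\dots,\psi_M$ of $\ker H_n$.

The matrix

$$
A'=\begin{pmatrix}A_{\phi_n}&C_n\\ C_n^T&A+[x_n]\end{pmatrix}
$$

is a $J$-matrix on $S\cup(n+\Gamma)$, a set of $2w+1$ integers. Its quadratic form at $(u,v)$ is

$$
(u+R_nC_nv)^TA_{\phi_n}(u+R_nC_nv)+v^TH_nv.
$$

So $A'$ is positive semidefinite, and its kernel has the basis

$$
\Psi_0=(\phi_n,0),\qquad\Psi_a=(-R_nC_n\psi_a,\ \psi_a),\quad a=1,\dots,M.
$$

Suppose $\sum_{0\le a\le b}\theta_{ab}\Psi_a\Psi_b=0$. Restricting to $n+\Gamma$ gives $\theta_{ab}=0$ for $a\ge1$, since $H_n$ is full. On $S$ we may divide by $\phi_n$, which gives

$$
\theta_{00}\phi_n=R_nC_n\psi,\qquad\text{where }\psi=\sum_{b\ge1}\theta_{0b}\psi_b.
$$

Applying $A_{\phi_n}$ gives $C_n\psi=0$. As $C_n$ has rank $w$, we get $\psi=0$, and then $\theta_{00}=0$. Hence $A'$ is full of order $M+1$. ∎

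Propositions 2.2 and 3.3 combine as follows.

**Corollary 3.1.** *Suppose that all $J$-matrices are admissible. Under* (P), $\alpha\in\mathbb H$. *Under* (E) *with $q\ge2^{M-1}-1$, either $\alpha\in\mathbb H$ or $2\alpha>M-1$.*

## 4. Stationary kernels and half-integer shapes

We begin with rapidly decaying covariances. Sampled on a coarse lattice, they have inverse covariances of type (E) after a change of signs.

**Theorem 4.1.** *Suppose that $r$ is positive and twice continuously differentiable for large $t$, and that $t^2(\log r)''(t)\to-\infty$. Then $\Lambda(r)=\mathbb H$.*

**Proof.** Let $\alpha\in\Lambda(r)$ and fix $q$. For large $h$ and $n\ge1$, put $\rho_n=r(nh)/r((n-1)h)$. We first check that $\rho_n$ decreases in $n$ and that, as $h\to\infty$,

$$
\rho_1\to0,\qquad\rho_{n+1}/\rho_n\to0\quad\text{for each fixed }n. \tag{6}
$$

Clearly $\rho_1=r(h)\to0$. Let $g=\log r$. For $n\ge2$, we have $\log(\rho_{n+1}/\rho_n)=h^2g''(\tau)$ for some $\tau$ between $(n-1)h$ and $(n+1)h$. This is negative for all $n\ge2$ once $h$ is large, and it tends to $-\infty$ for fixed $n$. For $n=1$, put $k(t)=tg'(t)-g(t)$. Eventually $k'=tg''\le-1/t$, so $k\to-\infty$. Therefore

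$$
\log(\rho_2/\rho_1)=g(2h)-2g(h)=2h\int_h^{2h}k(t)t^{-2}\,dt\to-\infty.
$$

Now define

$$
F(z)=\sum_{n\in\mathbb Z}r(nh)(-z)^n.
$$

Since $\sum_{n\ne0}r(nh)\le2\rho_1/(1-\rho_1)\to0$, we have $F=1+o(1)$ on the unit circle. Let $J(n)$ be the coefficient of $z^n$ in $1/F$ on that circle.

The operator $T=\big((-1)^{i-j}r((i-j)h)\big)$ on $\ell^2(\mathbb Z)$ satisfies $\|T-I\|<1$. By the Neumann series, the inverses of its sections on $\{-L,\dots,L\}$ converge entrywise to $(J(i-j))$ as $L\to\infty$. Each section is a covariance matrix of $G$ conjugated by a diagonal matrix of signs. Proposition 2.1 shows that all $J$-matrices are admissible.

It remains to verify (E). Put $R_0=1$ and $R_a=(\rho_a\rho_{a+1})^{-1/2}$ for $1\le a\le q$. On $|z|=R_a$ and for $n\ge1$, the ratio of the moduli of the terms of index $n$ and $n-1$ is $\rho_nR_a$. This is at least $(\rho_a/\rho_{a+1})^{1/2}$ for $n\le a$, and at most $(\rho_{a+1}/\rho_a)^{1/2}$ for $n>a$. The terms of negative index contribute $o(1)$. Thus $F$ is analytic near the annulus $1\le|z|\le R_q$. By (6), as $h\to\infty$,

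$$
F(z)=r(ah)(-z)^a\{1+o(1)\}\quad\text{and}\quad|F(z)|\to\infty,\qquad\text{uniformly on }|z|=R_a. \tag{7}
$$

By the argument principle, $F$ has exactly one zero $z_a$ in $R_{a-1}<|z|<R_a$, counted with multiplicity. This zero is real and positive, because $F(R_{a-1})$ and $F(R_a)$ have opposite signs. Put $c_a=-1/\{z_aF'(z_a)\}\ne0$. For $l\le q$, the residue theorem gives

$$
J(n)=\sum_{a\le l}c_az_a^{-n}+\frac1{2\pi i}\oint_{|z|=R_l}\frac{dz}{z^{n+1}F(z)}. \tag{8}
$$

Take $n=0$ in (8). Since $J(0)\to1$, formula (7) gives $c_1+\dots+c_l\to1$. So (4) holds for a sufficiently large $h$, which we now fix. With $l=q$, the integral in (8) is $O(R_q^{-n})=o(z_q^{-n})$ as $n\to\infty$. This proves (E). As $q$ was arbitrary, Corollary 3.1 gives $\alpha\in\mathbb H$. ∎

When $r$ has a positive power tail, widely separated points produce the kernel (P) with the wrong sign. The sign is reversed if each point is replaced by a dipole, that is, a group of points whose weights sum to zero and have nonzero first moment. One frustrated cycle is enough to supply such a group.

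**Proposition 4.1.** *Let $t_1,\dots,t_p$ be distinct reals, let $\Sigma$ be a positive definite $p\times p$ matrix, and suppose that $P=\Sigma^{-1}$ has a frustrated cycle. Then there is an $x$ such that $P+[x]$ is positive semidefinite, its kernel is spanned by a unit vector $\phi$, and $\lambda=P\phi$ satisfies*

$$
\sum_i\lambda_i=0,\qquad\sum_it_i\lambda_i\ne0.
$$

**Proof.** Let $\Omega$ be the open set of $x$ for which the lowest eigenvalue of $P+[x]$ is simple. We first construct a closed polygon in $\Omega$ around which the corresponding unit eigenvector changes sign.

Let $\delta_i$ be the coordinate vectors and let $\kappa$ be large. For each successive pair $i,j$ of the cycle, move linearly from $\kappa(\mathbf 1-\delta_i)$ to $\kappa(\mathbf 1-\delta_i-\delta_j)$, and then to $\kappa(\mathbf 1-\delta_j)$. Uniformly on these two segments,

$$
(P+[x])^{-1}=Q^{-1}\oplus0+O(1/\kappa),
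$$

where $Q$ is the $2\times2$ block of $P+[x]$ on $\{i,j\}$.

One of $x_i,x_j$ is zero, so the lower eigenvalue of $Q$ stays in a fixed compact subset of $(0,\infty)$. The two eigenvalues of $Q$ differ by at least $2|P_{ij}|$. Hence the segments lie in $\Omega$, and the lowest eigenvector of $P+[x]$ is within $O(1/\kappa)$ of that of $Q$. The latter is

$$
\cos\theta\;\delta_i-\operatorname{sgn}(P_{ij})\sin\theta\;\delta_j,
$$

with $\theta$ running continuously from near $0$ to near $\pi/2$. Since the cycle is frustrated, the eigenvector returns to its negative.

Let $\mathcal B$ be the set of $x$ for which $P+[x]$ has an eigenvector $\phi$ such that $\lambda=P\phi$ satisfies $\sum\lambda_i=\sum t_i\lambda_i=0$. Let $S$ be the support of such a $\phi$, and let $\tau$ be its eigenvalue. Then $\lambda_i=(\tau-x_i)\phi_i$, so the nonzero vector $\lambda$ is supported in $S$. It follows that $|S|\ge3$ and that $\lambda$ lies in a fixed subspace of dimension $|S|-2$. Moreover,

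$$
x_i=\tau-\lambda_i/(\Sigma\lambda)_i,\qquad i\in S.
$$

So $x$ is a smooth function of the direction of $\lambda$, of $\tau$, and of the $x_i$ with $i\notin S$. These make up $(|S|-3)+1+(p-|S|)=p-2$ parameters. Consequently almost every translate of the polygon misses $\mathcal B$.

Choose such a translate close enough to the original polygon to be homotopic to it in $\Omega$. The eigenvector still changes sign, so $\sum\lambda_i$ vanishes at some point of the translate. That point is not in $\mathcal B$, so $\sum t_i\lambda_i\ne0$ there. Finally, subtract the lowest eigenvalue from each $x_i$. ∎

**Theorem 4.2.** *Suppose that $r$ is twice continuously differentiable for large $t$, and that $r''(t)\sim c\,t^{-b-2}$ with $b>0$ and $c\ne0$.*

(i) *Either $\Lambda(r)=(0,\infty)$ or $\Lambda(r)=\mathbb H$.*

(ii) *If also $1-r(t)=o(t)$ as $t\downarrow0$, then $\Lambda(r)=\mathbb H$.*

**Proof.** Since $r\to0$, integration gives $r'(t)=O(t^{-b-1})$ and $r(t)\sim c\,t^{-b}/\{b(b+1)\}$. Suppose $\Lambda(r)\ne(0,\infty)$. Let $\alpha\in\Lambda(r)$, and let $u_1,\dots,u_n$ be distinct integers.

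First let $c<0$. The covariance matrix at the points $Lu_j$ is $I+E$ with $E=O(L^{-b})$. Its inverse is $I-E+O(L^{-2b})$. After multiplication by $L^b$, the off-diagonal entries of the inverse tend to a positive multiple of $|u_j-u_k|^{-b}$. Proposition 2.1 and Corollary 3.1 give $\alpha\in\mathbb H$.

Now let $c>0$. By Theorem A, some points $t_1,\dots,t_p$ have a covariance matrix $\Sigma$ whose inverse has a frustrated cycle. Take $x$, $\phi$ and $\lambda$ from Proposition 4.1, and put $m=\sum t_i\lambda_i$.

The covariance matrix at the $np$ points $Lu_j+t_i$ has the form $\Sigma_0+E$. Here $\Sigma_0$ is the direct sum of $n$ copies of $\Sigma$, and $E=O(L^{-b})$ has zero diagonal blocks. Let $A$ be the direct sum of $n$ copies of $\Sigma^{-1}+[x]$. Let the columns of $\Phi$ be the $n$ copies of $\phi$, which span $\ker A$. The matrix $A+B$ is admissible, where

$$
B=(\Sigma_0+E)^{-1}-\Sigma_0^{-1}
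=-\Sigma_0^{-1}E\Sigma_0^{-1}+\Sigma_0^{-1}E(\Sigma_0+E)^{-1}E\Sigma_0^{-1}.
$$

The columns of $\Sigma_0^{-1}\Phi$ are copies of $\lambda$, whose entries sum to zero. Hence $E\Sigma_0^{-1}\Phi$ and $B\Phi$ are both $O(L^{-b-1})$. Also, as $|s|\to\infty$, Taylor's formula gives

$$
\sum_{i,i'}\lambda_i\lambda_{i'}\,r(s+t_i-t_{i'})\sim-m^2r''(s).
$$

Put $\varepsilon=c\,m^2L^{-b-2}$, and note that $L^{-2b-2}=o(\varepsilon)$. It follows that

$$
\Phi^TB\Phi=\varepsilon K+o(\varepsilon),
$$

where $K_{jj}=0$ and $K_{jk}=|u_j-u_k|^{-b-2}$ for $j\ne k$.

For $z\in\mathbb R^n$, let $\hat z$ be the vector equal to $z_j$ on the $j$th block. By (3),

$$
\Theta(B+\varepsilon[\hat z])=\varepsilon(K+[z])+o(\varepsilon).
$$

Fix $v$ with $K+[v]$ positive definite. Then $A+B+\varepsilon[\hat v]$ is positive definite for large $L$. For $z\ge0$,

$$
\left\{\frac{\det(A+B+\varepsilon[\hat v])}{\det(A+B+\varepsilon[\hat v+\hat z])}\right\}^\alpha
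\longrightarrow
\left\{\frac{\det(K+[v])}{\det(K+[v+z])}\right\}^\alpha .
$$

By Proposition 2.1(i), the left side is the Laplace transform in $z$ of a probability measure on $[0,\infty)^n$. So is the limit, by the continuity theorem. Thus $K$ is admissible. Corollary 3.1 with $\gamma=b+2$ gives $\alpha\in\mathbb H$, which proves (i).

For (ii), a direct computation shows that the inverse covariance matrix at $0,h,2h$ has a frustrated cycle when $r(h)>0$ and $r(2h)<r(h)^2$. If this failed for all small $h$, we would have $r(h)\ge r(2^{-k}h)^{2^k}\to1$, whereas $r(h)<1$. By Theorem A, $\Lambda(r)\ne(0,\infty)$. ∎

An exponential change of measure turns a power tail of the spectral density into a power tail of the covariance.

**Theorem 4.3.** *Suppose that $r(t)=\int e^{it\xi}f(\xi)\,d\xi$, where $f$ is bounded and $f(\xi)\sim c|\xi|^{-\beta}$ as $|\xi|\to\infty$, with $c>0$. If $\beta>2$ is not an even integer, then $\Lambda(r)=\mathbb H$.*

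**Proof.** Let $\alpha\in\Lambda(r)$. The existence of a process satisfying (1) is preserved when the kernel is multiplied by a positive constant, when time is rescaled, and under pointwise limits of kernels.

Let $\chi_t(\xi)=e^{it\xi}$ in $L^2(f\,d\xi)$, and let $Q=\sum_jd_j\,\chi_{t_j}\otimes\chi_{t_j}$ be a finite sum with $d_j\ge0$. On any finite set containing the $t_j$, the kernel

$$
\langle(I+Q)^{-1}\chi_s,\chi_t\rangle
$$

has matrix $(\Sigma^{-1}+[d])^{-1}$, where $d$ is extended by zero. By Proposition 2.1, this kernel allows the shape $\alpha$.

Taking limits of Riemann sums, we may use $Q=(\kappa/2\pi)\int_{-L}^L\chi_t\otimes\chi_t\,dt$. By Plancherel's theorem, these operators increase strongly, as $L\to\infty$, to multiplication by $\kappa f$. So the covariance with spectral density $f/(1+\kappa f)$ allows the shape $\alpha$, for every $\kappa>0$.

Now put $\kappa=R^\beta/c$ and let $R\to\infty$. Then

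$$
\frac{\kappa f(R\xi)}{1+\kappa f(R\xi)}\longrightarrow\frac1{1+|\xi|^\beta},
$$

and the left side is bounded by a constant times $\min(1,|\xi|^{-\beta})$. Hence the shape $\alpha$ is allowed by

$$
r_\beta(t)=\int\frac{e^{it\xi}}{1+|\xi|^\beta}\,d\xi .
$$

For $t>0$, write this as twice the real part of the integral over $(0,\infty)$, and rotate the path to $\arg\xi=\pi/(2\beta)$. Differentiate twice and use $(1+\xi^\beta)^{-1}=1-\xi^\beta+O(|\xi|^{2\beta})$ on this ray. The constant term contributes a purely imaginary number, and we obtain

$$
r_\beta''(t)\sim2\,\Gamma(\beta+3)\sin(\pi\beta/2)\,t^{-\beta-3}.
$$

The constant is nonzero because $\beta$ is not even. Since $\beta>2$, the function $r_\beta$ is continuously differentiable and $r_\beta'(0)=0$. Theorem 4.2(ii), applied to $r_\beta/r_\beta(0)$, gives $\alpha\in\mathbb H$. ∎

## 5. Which shapes do the standard models allow?

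The preceding theorems cover three common covariance families. In each statement below, the case $\Lambda(r)=(0,\infty)$ follows from known results and is included to complete the classification.

**Theorem 5.1.**

(i) *Let $r(t)=\exp(-|t|^a)$ with $0<a\le2$. Then $\Lambda(r)=(0,\infty)$ if $a\le1$, and $\Lambda(r)=\mathbb H$ if $a>1$.*

(ii) *Let $r(t)=(1+|t|^a)^{-b}$ with $0<a\le2$ and $b>0$. Then $\Lambda(r)=(0,\infty)$ if $a\le1$, and $\Lambda(r)=\mathbb H$ if $a>1$.*

(iii) *Let $r$ be the Matérn covariance, with spectral density proportional to $(1+\xi^2)^{-\nu-1/2}$ and $\nu>0$. Then $\Lambda(r)=(0,\infty)$ if $\nu\le\frac12$, and $\Lambda(r)=\mathbb H$ if $\nu>\frac12$ and $\nu-\frac12$ is not an integer.*

**Proof.** Let $a>1$. In (i), $t^2(\log r)''=-a(a-1)t^a$, so Theorem 4.1 applies. In (ii), $r''(t)\sim ab(ab+1)t^{-ab-2}$ and $1-r(t)=o(t)$, so Theorem 4.2 applies. The second assertion of (iii) is Theorem 4.3 with $\beta=2\nu+1$.

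In the remaining cases, the reciprocal of the spectral density is a Bernstein function of $\xi^2$. This is immediate in (iii). In (i) and (ii), $r$ is completely monotone on $(0,\infty)$, so $r(t)=\int e^{-u|t|}\pi(du)$ for a probability measure $\pi$ on $(0,\infty)$. The spectral density is then proportional to $\int u(u^2+\xi^2)^{-1}\pi(du)$. This is a Stieltjes function of $\xi^2$, and the reciprocal of a nonzero Stieltjes function is a Bernstein function [Schilling, Song and Vondraček (2012), Theorem 7.3].

Thus $r$ is a multiple of the Green function of a subordinate Brownian motion, possibly killed. A finite Green function of a transient Markov process is the kernel of a permanental process of every shape [Eisenbaum and Kaspi (2009)]. ∎

In particular, a permanental process with kernel $e^{-t^2}$ exists only when it has the law of half a finite sum of squared Gaussian processes. By restriction to a line, every negative conclusion above also holds for isotropic fields on $\mathbb R^d$.

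## 6. Closing remarks

The exclusion of even $\beta$ in Theorem 4.3 is necessary, and the limit in Theorem 4.1 cannot be replaced by an arbitrary finite negative one. For the Matérn kernel with $\nu=m-\frac12$ and integer $m\ge2$, we have $\beta=2m$ and $t^2(\log r)''\to1-m$. Here $(G,G',\dots,G^{(m-1)})$ is an Ornstein–Uhlenbeck process. The associated Wishart process exists for $2\alpha\ge m-1$ [Bru (1991), Cuchiero, Filipović, Mayerhofer and Teichmann (2011)], and in stationarity its first diagonal entry gives a process satisfying (1). So $\Lambda(r)$ contains a half-line.

We have not determined the smaller shapes for these Markov kernels. Nor have we treated compactly supported or oscillating covariances beyond what Theorem 4.3 gives. A classification of all stationary kernels on the line would need, among other things, a substitute for Proposition 3.1 when condition (4) fails.
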